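# A short proof that principal blocks with six characters have defect groups of order nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Schaeffer Fry and Vallejo proved that if the principal $p$-block of a finite group has exactly six ordinary irreducible characters, then its Sylow $p$-subgroups have order $9$. We give a shorter proof that treats all primes together. It uses neither the height zero conjecture, nor the Héthelyi–Külshammer bound, nor the earlier classifications of principal blocks with few characters. Classical block theory reduces the problem to a single count for simple groups.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime and $P\in\mathrm{Syl}_p(G)$. We write $\mathcal B(G)$ for the set of ordinary irreducible characters in the principal $p$-block, $b(G)=|\mathcal B(G)|$, and $k(G)$ for the class number.

**Theorem A** (Hung, Schaeffer Fry and Vallejo [HSV]). *If $b(G)=6$, then $|P|=9$.*

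**Previous work.** The cases $b(G)=2,3,4,5$ are due, respectively, to Brandt [Bt], Belonogov [Be], Koshitani and Sakurai [KS], and Rizo, Schaeffer Fry and Vallejo [RSV]. The proof in [HSV] uses all four. It also uses the following results, each of which depends on the classification of finite simple groups:

- both directions of the height zero conjecture for principal blocks (Kessar–Malle; Malle–Navarro);
- the description of principal blocks with at most five height zero characters (Hung–Schaeffer Fry–Vallejo);
- the Héthelyi–Külshammer bound $b(G)\ge 2\sqrt{p-1}$ (Hung–Schaeffer Fry);
- theorems on degrees and invariant characters in principal blocks (Giannelli–Rizo–Sambale–Schaeffer Fry; Martínez).

It then needs two further theorems on simple groups. One of them requires a detailed study of automorphisms acting on the characters of $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$.

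We know of no other direct proof. The general bounds for $|P|$ in [MRS] and [Fa] are far too large to give Theorem A. The blockwise Alperin weight conjecture, of which a proof is announced in [OAI], would make the question local when $P$ is abelian, but it is a much stronger statement than Theorem A.

**What is new.** Our contribution is a direct proof of the following statement, using none of the results above.

**Theorem 1.** *If $b(G)\le 6$, then $|P|\le 9$.*

This formulation suits induction, and it contains the bounds on $|P|$ from [KS] and [RSV]. We never need to show that $P$ is abelian. The main new step is Lemma 4, an elementary argument that puts all of $P$ inside a perfect normal subgroup. It replaces the longest case analysis in [HSV], and it removes the need to study outer automorphisms of order $p$.

Sections 2–4 are independent of the classification, which enters the proof of Theorem 1 only in Section 5. Section 6 deduces Theorem A and its local refinement, Theorem B of [HSV].

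Several ideas are borrowed. The congruences in Lemma 2 go back to Brauer and Landrock [La], and the use of Frobenius–Schur indicators on $p$-sections goes back to Brauer [Br1]. Lemma 5 is a variant of arguments in [RSV, HSV]. Those papers also count unipotent and semisimple characters in the groups of Lie type.

## 2. Classical facts

**(F1) Normal subgroups** [N, Ch. 9]. Let $N\trianglelefteq G$.

- We have $\mathcal B(G/N)\subseteq\mathcal B(G)$, with equality if $p\nmid|N|$. If $N$ is central, then $\mathcal B(G/N)=\mathcal B(G)\cap\mathrm{Irr}(G/N)$.
- Each member of $\mathcal B(G)$ lies over one $G$-orbit on $\mathcal B(N)$, and every orbit occurs.
- If $G/N$ is a $p$-group, or if $PC_G(P)\le N$, then every irreducible character of $G$ over $\mathcal B(N)$ lies in $\mathcal B(G)$.
- If $C_G(O_p(G))\le O_p(G)$, then $\mathcal B(G)=\mathrm{Irr}(G)$.

**(F2) Alperin–Dade** [Al, Da2]. If $N\trianglelefteq G$ has $p'$-index and $G=NC_G(P)$, then restriction is a bijection $\mathcal B(G)\to\mathcal B(N)$.

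**(F3) Sections** [N, Chs. 5–7]. Let $\ell(H)$ be the number of irreducible Brauer characters in the principal block of $H$. Then $\ell(H)=1$ if and only if $H$ is $p$-nilpotent.

The *section* of a $p$-element $x$ is the set of elements whose $p$-part is conjugate to $x$. Let $V$ be the complex span of $\mathcal B(G)$, and let $V_x$ be the subspace of functions supported on the section of $x$. By Brauer's second and third main theorems,
$$V=\bigoplus_x V_x,\qquad \dim V_x=\ell(C_G(x)),$$
where $x$ runs over representatives of the classes of $p$-elements. So if a class function vanishes on a section, its orthogonal projection to $V$ does too. For the regular character this gives
$$\sum_{\chi\in\mathcal B(G)}\chi(1)\chi(x)=0\qquad(1\ne x\in P).\tag{1}$$
If $C_G(x)$ is $p$-nilpotent, then each $\chi\in\mathcal B(G)$ is constant on the section of $x$, and $\sum_{\chi\in\mathcal B(G)}|\chi(x)|^2=|C_G(x)|_p$.

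**(F4) Heights** [N, Ch. 3], [BF]. Let $\Gamma$ be the class function equal to $|P|$ on $p$-regular elements and to $0$ elsewhere. Then $\Gamma=\sum_{\chi\in\mathcal B(G)}a_\chi\chi$, where the $a_\chi$ are integers with $(a_\chi)_p=\chi(1)_p$. Computing $\langle\Gamma,\Gamma\rangle$ gives
$$\sum_{\chi\in\mathcal B(G)}a_\chi^2=|P|\,a_{1_G}.\tag{2}$$
If $|P|\ge p^2$, then $\chi(1)_p\le |P|/p^2$ for all $\chi\in\mathcal B(G)$.

**(F5) Cyclic and tame blocks** [Da1, Br2, Ol]. If $P$ is cyclic, then $b(G)=e+(|P|-1)/e$, where $e=|N_G(P):C_G(P)|$ divides $p-1$. If $P$ is dihedral or semidihedral, then $b(G)\ge |P|/4+3$.

**(F6) Small class numbers** (Burnside and Poland [Po]; see also [VV]). A group with at most three classes is $1$, $C_2$, $C_3$ or $\mathfrak S_3$. A group with at most six classes has order dividing $2520=8\cdot9\cdot5\cdot7$. The only nonabelian simple group with seven classes is $\mathfrak A_6$.

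## 3. Four lemmas

Let $b_0(G)$ be the number of characters of $p'$-degree in $\mathcal B(G)$.

**Lemma 2.** *Suppose $P\neq1$.*

*(a) If $b(G)\le3$, then $|P|=b(G)$.*

*(b) If $p=3$, then $3\mid b_0(G)$. If $|P|=9$, then $b(G)\ge6$.*

*(c) Let $p=2$, $|P|\ge4$ and $b(G)\le6$. Then $b_0(G)=4$, and the characters of even degree in $\mathcal B(G)$ have distinct degrees. Moreover $b(G)=4$ if $|P|=4$, and $b(G)=5$ if $|P|=8$.*

*Proof.* (a) If $G$ is $p$-nilpotent, then $b(G)=k(P)$ and (F6) applies. Otherwise (F3) shows that $b(G)=3$, that there is just one class of nontrivial $p$-elements, and that a representative $x\in Z(P)$ has a $p$-nilpotent centralizer.

Write $\mathcal B(G)=\{1_G,\chi,\psi\}$, $u=\chi(x)$ and $v=\psi(x)$. These values are integers, since $x$ is conjugate to all its nontrivial powers. By (F3), the function
$$\delta=1_G+u\chi+v\psi$$
vanishes on $p$-regular elements and equals $1+u^2+v^2=|P|$ elsewhere. Thus $4\nmid|P|$. Also $|P|\ne2$, since $G$ is not $p$-nilpotent. So $p$ is odd, and $\delta(g^2)=\delta(g)$ for all $g\in G$. Averaging over $G$ gives
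$$u\,\nu(\chi)+v\,\nu(\psi)=0,$$
where $\nu$ is the Frobenius–Schur indicator. If $\chi$ and $\psi$ are real, then $u=\pm v$. If they are not, then $\psi=\bar\chi$ and $u=v$. Now $\delta(1)=0$ shows that $u\mid1$. Hence $|P|=3$.

(b) For the first claim, reduce (2) modulo $3$. If $|P|=9$, then $b(G)=b_0(G)$ by (F4), and $b(G)\neq3$ by (a).

(c) Let $b_1$ count the $\chi\in\mathcal B(G)$ with $\chi(1)_2=2$. By (2),
$$b_0(G)+4b_1\equiv|P|\pmod 8 .$$
Hence $b_0(G)=4$. If $|P|=4$, all degrees are odd by (F4). If $|P|\ge8$, then $b_1$ is odd, so $b_1=1$. A sixth character must then have degree divisible by $4$, which requires $|P|\ge16$ by (F4). ∎

**Lemma 3.** *If $N$ is perfect and $p\mid|N|$, then at least three different degrees occur in $\mathcal B(N)$.*

*Proof.* By (1), $\mathcal B(N)$ contains nontrivial characters, and their degrees have greatest common divisor $1$. None of these degrees is $1$, so they are not all equal. ∎

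**Lemma 4.** *Let $b(G)\le6$, and let $N\trianglelefteq G$ be perfect of order divisible by $p$. Then $|G:N|_p\le2$.*

*Proof.* We may assume that $p\mid|G:N|$. We make two observations.

(i) *Some character of $p'$-degree in $\mathcal B(G)$ does not have $N$ in its kernel.*

The restriction $\Gamma_P$ is the regular character of $P$. So every linear character $\lambda$ of $P$ satisfies $\sum_\chi a_\chi\langle\chi_P,\lambda\rangle=1$, and therefore lies under some $\chi\in\mathcal B(G)$ of $p'$-degree. If (i) failed, we would get $P\cap N\le P'$. By Tate's theorem [Hu, IV.4.7], this forces $N$ to be $p$-nilpotent, which it is not.

(ii) *If $\chi\in\mathcal B(G)$ has $p'$-degree and lies over $\theta\in\mathrm{Irr}(N)$, then another member of $\mathcal B(G)$ lies over $\theta$.*

Take $y\in P\setminus N$. The induced character $\theta^G$ vanishes on the section of $y$, so its projection to $V$ vanishes at $y$. If (ii) failed, that projection would be a positive multiple of $\chi$. But $\chi(y)\ne0$, because $\chi(y)\equiv\chi(1)$ modulo any prime ideal over $p$.

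By Lemma 3, $G$ has at least two orbits on $\mathcal B(N)\setminus\{1_N\}$. By (i) and (ii), at least three members of $\mathcal B(G)$ lie over such orbits. Hence $b(G/N)\le3$, and Lemma 2(a) gives $|G:N|_p=b(G/N)\in\{2,3\}$.

Suppose this number is $3$. Lemma 2(b) gives $b_0(G/N)=3$. Then (i) gives $b_0(G)>3$, so $b_0(G)=6=b(G)$. Now (ii) applies to every orbit, and $b(G)\ge3+2+2$, a contradiction. ∎

**Lemma 5.** *Let $N\trianglelefteq G$ have $p'$-index, with $b(N)\ge7$. If $G$ has at least six orbits or at least three fixed points on $\mathcal B(N)$, then $b(G)\ge7$.*

*Proof.* By the Frattini argument, $NC_G(P)$ is normal in $G$. The bijection in (F2) is $G$-equivariant, so we may replace $N$ by $NC_G(P)$. Then $\mathcal B(G)$ consists of all irreducible characters over $\mathcal B(N)$, by (F1). We may assume $N<G$. If there are $r$ orbits, then
$$b(G)\ge k(G/N)+r-1.$$
This settles the case $r\ge6$.

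If there are three fixed points, then $r\ge4$, so we may assume $k(G/N)\le3$. Then $|G:N|\in\{2,3,6\}$. If only one character $\chi$ lay over an invariant $\theta$, we would have $\chi_N=m\theta$ and $\theta^G=m\chi$, so $|G:N|=m^2$. Hence at least two characters lie over each fixed point, and $b(G)\ge2+2+2+1$. ∎

## 4. The reduction

**Proposition 6.** *A counterexample $G$ of least order to Theorem 1 has a nonabelian simple normal subgroup of $p'$-index.*

*Proof.* We have $b(G)\le6$ and $|P|>9$. By (F1), $O_{p'}(G)=1$.

*Step 1. If $p=2$, then $G$ has no subgroup $H$ of index $2$.*

Otherwise, multiplication by the nontrivial character of $G/H$ permutes $\mathcal B(G)$. Its fixed points are the characters induced from $H$. So it moves the four characters of odd degree, and it fixes the others because their degrees are distinct (Lemma 2(c)). Hence
$$b(H)=2+2(b(G)-4),$$
which is even and at most $6$. Minimality gives $|H|_2=8$. But then $b(H)=5$ by Lemma 2(c), a contradiction.

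*Step 2. The subgroup $P$ lies in a normal quasisimple subgroup $L$.*

If $G$ has no component, then $F^*(G)=O_p(G)$ contains its centralizer. Then $k(G)=b(G)\le6$, contrary to (F6).

So let $L$ be the product of the $G$-conjugates of a component, and put $Z=Z(L)$. Since $O_{p'}(G)=1$, the group $Z$ is a $p$-group, and $L/Z\cong S^t$ with $S$ nonabelian simple of order divisible by $p$. Lemma 4 gives $|G:L|_p\le2$. A group of twice odd order has a subgroup of index $2$, so Step 1 gives $P\le L$.

Suppose $t\ge2$. By Lemma 3, $b(S^t)=b(S)^t\ge9$. For $\theta_1\times\dots\times\theta_t\in\mathcal B(S^t)$, the multiset of degrees $\theta_i(1)$ is preserved by $G$, and at least $\binom{t+2}{2}\ge6$ multisets occur. Lemma 5 gives $b(G)\ge b(G/Z)\ge7$, a contradiction. So $t=1$.

*Step 3. We have $Z=1$.*

Suppose $1\neq z\in Z$. The centralizer $C_G(z)$ contains $L$, so it is not $p$-nilpotent, and $\dim V_z\ge2$. Every element of the section of $z$ lies in the same coset of $Z$ as its $p'$-part. Hence no nonzero function in $V_z$ is constant on the cosets of $Z$. It follows that
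$$b(G/Z)\le b(G)-2\le4 .$$

By transfer [Hu, IV.2.2], $Z=L'\cap Z(L)\cap P\le P'$. So $P$ is nonabelian and $P/Z$ is not cyclic. By minimality $|P/Z|\in\{4,8,9\}$, and Lemma 2 leaves only $|P/Z|=4$. Write $P=\langle x,y\rangle Z$. Then $P'=\langle[x,y]\rangle$ and $[x,y]^2=[x^2,y]=1$. Thus $|Z|=2$ and $|P|=8$, a contradiction. ∎

## 5. The count for simple groups

The next proposition completes the proof of Theorem 1.

**Proposition 7.** *If $G$ has a nonabelian simple normal subgroup $S$ of $p'$-index, and $|P|>9$, then $b(G)\ge7$.*

*Proof.* If $P$ is cyclic, (F5) gives $b(G)\ge2\sqrt{|P|-1}>6$. It also settles the dihedral and semidihedral cases. We therefore assume that $P$ is of none of these three kinds, and we check the hypotheses of Lemma 5 for $N=S$. We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$.

Let $\pi(m,w)=k(C_m\wr\mathfrak S_w)$ be the number of $m$-tuples of partitions of total size $w$. It increases with both arguments.

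### Alternating groups

Let $S=\mathfrak A_n$ and $w=\lfloor n/p\rfloor$. Our assumptions give $w\ge4$ if $p=2$, $w\ge3$ if $p=3$, and $w\ge2$ if $p\ge5$. By [JK, §6.2],
$$b(\mathfrak S_n)=\pi(p,w)\ge\min\{\pi(2,4),\pi(3,3),\pi(5,2)\}=20.$$
At most two characters of $\mathfrak S_n=\mathrm{Aut}(S)$ lie over each orbit on $\mathcal B(S)$, so there are at least ten orbits.

### Sporadic groups and the Tits group

Here, like [HSV], we rely on the known character tables [At] and the block distributions they determine (see also [Bre]). Under our assumptions on $P$ they give $b(S)\ge10$. The pair $(M_{11},2)$, with $b(S)=8$, does not arise because its Sylow subgroup is semidihedral. Since $|\mathrm{Out}(S)|\le2$, there are at least $1+\lceil9/2\rceil=6$ orbits.

### Lie type in characteristic $p$

Here $\mathcal B(S)$ contains all irreducible characters except the Steinberg character [CE, Thm 6.18]. By (F6), $k(S)\ge8$, so $b(S)\ge7$.

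By Kohl [Ko] (see also [DGB, Thm 1]), $\mathrm{Aut}(S)$ has at least seven orbits on the elements of $S$, unless $S$ is $\mathrm{PSL}_3(4)$ or $\mathrm{PSL}_2(q)$ with $q\in\{4,7,8,9\}$. By Brauer's permutation lemma, seven orbits on $S$ give at least six on $\mathcal B(S)$.

The four groups $\mathrm{PSL}_2(q)$ have $|P|\le9$. The group $\mathrm{PSL}_3(4)$ has one character of degree $20$ and two of degree $45$. In this case $|G:S|$ is odd, so $G$ fixes all three.

### Lie type in characteristic different from $p$

Write $S=X/Z(X)$ with $X$ of simply connected type. We use the following theorem of Lusztig [Ma2, Thm 2.5]. The group $\mathrm{Aut}(S)$ fixes every unipotent character, except that

- it moves at most two of them in types $B_2$ and $G_2$;
- it moves six of them in type $D_4$;
- it has orbits of length at most two in types $F_4$ and $D_n$ with $n\ge6$ even.

In types ${}^2B_2$ and ${}^2G_2$, the group $P$ would be cyclic or of order $8$. In type ${}^2F_4$ with $P$ noncyclic, $\mathcal B(S)$ contains at least seven unipotent characters [Ma1, Hi], and we are done.

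In the other types let $X$ be defined over $\mathbb F_q$. Put $\hat p=p$ for odd $p$ and $\hat p=4$ for $p=2$, and let $e$ be the order of $q$ modulo $\hat p$. We write $\mathrm{PSL}_n^\epsilon$ for $\mathrm{PSL}_n$ if $\epsilon=1$ and for $\mathrm{PSU}_n$ if $\epsilon=-1$.

Suppose the cyclotomic polynomial $\Phi_e$ divides the order polynomial of $X$ only once. For odd $p$, the group $P$ is then cyclic [GLS, §4.10]. For $p=2$, the group $S$ is $\mathrm{PSL}_2(q)$, or $\mathrm{PSL}_3^\epsilon(q)$ with $q\equiv-\epsilon\pmod4$, and $P$ is dihedral or semidihedral. These cases have been excluded. So the relative Weyl group $W$ of a Sylow $\Phi_e$-torus has rank at least two.

*Unipotent characters.* Let $U$ be the $e$-Harish-Chandra series containing $1_X$. It consists of $k(W)$ unipotent characters [BMM, Thm 3.2], and it lies in one block [En, Thm A]. Unipotent characters are trivial on $Z(X)$, so $U\subseteq\mathcal B(S)$ by (F1).

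The groups $W$ are listed in [BMM, §3 and tables]. Those of rank at least two are as follows. Here $d$ is the order modulo $\hat p$ of $\epsilon q$ in the first row, and of $q^2$ in the next two.

| Type | $W$ | $k(W)$ |
|---|---|---|
| $A_{n-1}$, ${}^2A_{n-1}$ | $C_d\wr\mathfrak S_{\lfloor n/d\rfloor}$ | $3$ for $\mathfrak S_3$; $5$ for $\mathfrak S_4$ and $C_2\wr\mathfrak S_2$; otherwise $\ge7$ |
| $B_n$, $C_n$ | $C_{2d}\wr\mathfrak S_{\lfloor n/d\rfloor}$ | $5$ if $n=2$; otherwise $\ge10$ |
| $D_n$, ${}^2D_n$ ($n\ge4$) | $C_{2d}\wr\mathfrak S_{\lfloor (n-1)/d\rfloor}$ or $G(2d,2,n/d)$ | $\ge10$, and $\ge14$ if $n\ge5$ |
| $G_2$, ${}^3D_4$ | dihedral of order $12$, or $\mathrm{SL}_2(3)$ | $6$ or $7$ |
| $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ | primitive reflection groups | $\ge16$ |

By Lusztig's theorem, $G$ therefore has at least three fixed points or at least seven orbits on $U$. It remains to show that $b(S)\ge7$ when $k(W)\le6$. In these cases $p\mid q^2-1$, and the dual group $X^*$ is the group of inner-diagonal automorphisms of $S$.

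*Other characters.* Let $s\ne1$ be a $p$-element of $S=[X^*,X^*]$. The characters in the Lusztig series $\mathcal E(X,s)$ are trivial on $Z(X)$ [NT, Lemma 4.4]. One of them lies in $\mathcal B(X)$, as observed by Hiss. Indeed, let $(T,\theta)$ correspond to $s$, so that $\theta$ has $p$-power order. The function $\Gamma$ of $X$ depends only on semisimple parts, so [DL, Prop. 7.11] gives
$$\langle R_T^X(\theta),\Gamma\rangle=\langle\theta,\Gamma_T\rangle=|X|_p/|T|_p\neq0 .$$
Distinct Lusztig series are disjoint. Hence
$$b(S)\ge k(W)+c,$$
where $c$ is the number of $X^*$-classes of nontrivial $p$-elements of $S$. There are three cases.

1. If $k(W)=6$, then $c\ge1$ suffices.

2. If $k(W)=5$, then $S$ is $\mathrm{PSL}_4^\epsilon(q)$, $\mathrm{PSL}_5^\epsilon(q)$ or $\mathrm{PSp}_4(q)$. So $X$ contains a block diagonal subgroup $\mathrm{SL}_2(q)\times\mathrm{SL}_2(q)$. Take $y\in\mathrm{SL}_2(q)$ of order $\hat p$. The matrices $(y,1)$ and $(y,y)$ are not scalar and have different eigenvalue multiplicities. So $c\ge2$.

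3. If $k(W)=3$, then $S=\mathrm{PSL}_3^\epsilon(q)$ with $\hat p\mid q-\epsilon$. Let $D$ be the Sylow $p$-subgroup of the image in $S$ of the diagonal torus $C_{q-\epsilon}^2$. Conjugate elements of $D$ differ by a permutation of their entries. For odd $p$ we have $|D|\ge25$, since $|P|>9$ forces $9\mid q-\epsilon$ when $p=3$. So $c\ge24/6=4$. For $p=2$, four classes are given by the diagonals $(1,-1,-1)$, $(1,i,-i)$, $(i,i,-1)$ and $(-i,-i,-1)$, where $i^2=-1$.

In each case $b(S)\ge7$, and Lemma 5 applies. ∎

## 6. Six characters

*Proof of Theorem A.* By Theorem 1, $|P|\le9$. If $P=1$, then $b(G)=1$. Lemma 2(c) excludes $|P|=4$ and $|P|=8$. If $|P|=p\le7$, then (F5) gives $b(G)\in\{2,3,4,5,7\}$. So $|P|=9$. ∎

For completeness we include the local refinement. As in [HSV], its deduction from Theorem A uses a theorem of Koshitani and Kunugi, which played no part above.

**Theorem B** [HSV]. *Let $E=N_G(P)/C_G(P)$. Then $b(G)=6$ if and only if one of the following holds:*

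*(i) $P\cong C_9$ and $|E|=2$;*

*(ii) $P\cong C_3\times C_3$, and $E$ is $C_4$, $Q_8$, or $C_2$ acting by inversion.*

*Proof.* By Theorem A we may assume $|P|=9$. If $P$ is cyclic, apply (F5). Otherwise the principal blocks of $G$ and $N_G(P)$ are derived equivalent [KK]. By (F1),
$$b(G)=b(N_G(P))=k(P\rtimes E).$$
Here $E$ lies in a Sylow $2$-subgroup of $\mathrm{GL}_2(3)$, which is semidihedral of order $16$.

If $E$ acts freely on $P\setminus\{1\}$, then $E$ is $1$, $\langle-1\rangle$, $C_4$, $C_8$ or $Q_8$. The class number $k(E)+8/|E|$ is then $9$, $6$, $6$, $9$ or $6$, respectively. Otherwise $P\rtimes E$ is $\mathfrak S_3\times C_3$, $\mathfrak S_3\times\mathfrak S_3$, $\mathfrak S_3\wr C_2$ or $\mathrm{A\Gamma L}_1(9)$, and each of these has nine classes. ∎
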